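\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title{Plane forests and cokernel-closed subcategories in type A}
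\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cokernel-closed additive subcategories of representations of the linearly oriented quiver of type $A_n$ by growth sequences of plane forests. We deduce a quadratic recurrence which computes their number $c_n$ in $O(n^3)$ arithmetic operations. We then prove that $c_n\sim C\,n!\,\sqrt n\,\alpha^n$, where $\alpha=12/(24\log 2-\pi^2)$ and $C$ is explicit. This settles the growth predicted by Mazorchuk and Xu: the form of their prediction and their range for $\alpha$ are correct, while their range for the power of $n$ is not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda_n$ be the path algebra of the quiver $n\to\cdots\to2\to1$ over a field. Many classes of subcategories of $\modu\Lambda_n$ defined by closure properties are counted by familiar numbers. Torsion classes and wide subcategories give Catalan numbers \cite{IT}, and there are $(n+1)!$ quotient-closed subcategories \cite{ORT}. Krause and Stoye \cite{KS} studied this counting problem for combinations of the basic operations, and found that some of them lead to new sequences. For extension-closed subcategories, a recurrence is given in \cite{Maz}.

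This paper concerns the subcategories which are closed under cokernels, or equivalently, under finite colimits. Let $c_n$ be their number. The closest earlier work is due to Mazorchuk and Xu \cite{MX}. They translate the problem into a closure condition on subsets of a triangular array, and obtain a recurrence which runs through all closed subsets and tests every possible new row. From the first values they predicted that $r(n):=c_{n+1}$ grows as
\begin{equation}\label{eq:guess}
C\cdot\alpha^n\cdot n!\cdot n^\beta\qquad\text{with }\alpha\in(1.7,1.8)\text{ and }\beta\in(1.3,1.4).
\end{equation}

Our aim is to determine both $c_n$ and its growth. The starting point is that the rows which can be added to a closed subset depend only on a plane forest attached to it.

\begin{theoremi}[= Theorem \ref{thm:class}]
Cokernel-closed subcategories of $\modu\Lambda_n$ are in bijection with the ways of growing a plane forest from a single point in $n$ steps, where each step is specified by an up-set of the current forest.
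\end{theoremi}

There are exponentially many plane forests, but we show that it is enough to keep track of their order polynomials. This gives the following formula.

\begin{theoremi}[= Theorem \ref{thm:gf}]
There are unique power series $a_1,a_2,\dots\in z\mathbb Z[[z]]$ satisfying
\[
a_s(1-a_{s+1})=z\sum_{j=1}^s(1-a_j)\qquad(s\ge1),
\]
and we have $1+\sum_{n\ge0}c_nz^{n+1}=1/(1-a_1)$, where $c_0=1$.
\end{theoremi}

These series diverge. Our main result gives the precise rate.

\begin{theoremi}[= Theorem \ref{thm:asym}]\label{thm:C}
Put $\kappa=2\log2-\pi^2/12$. Then
\[
c_n\sim\frac{e^{-\pi^2/12}}{\sqrt{8\pi\kappa^3}}\;n!\,\sqrt n\;\kappa^{-n}\qquad(n\to\infty).
\]
\end{theoremi}

Thus $r(n)$ has exactly the form \eqref{eq:guess}, with $\alpha=1/\kappa=1.77359\ldots$ and $\beta=3/2$. By duality, the same formulas count kernel-closed subcategories.

\begin{org}
Section \ref{sec:def} introduces forests and states the classification, which is proved in Section \ref{sec:class}. Section \ref{sec:gf} derives the generating function, and Section \ref{sec:asym} proves Theorem \ref{thm:C}. The appendix contains two computations with Airy functions.
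\end{org}

\begin{conv}
Modules are finite-dimensional. A \emph{subcategory} is always full, contains $0$, and is closed under isomorphisms, finite direct sums and direct summands. In Sections \ref{sec:def}--\ref{sec:gf}, $[a,b]$ denotes an interval of integers. We write $[z^N]f$ for the coefficient of $z^N$ in $f$, and call a power series \emph{nonnegative} if all its coefficients are. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.
\end{conv}

\section{Basic definitions and the classification theorem}\label{sec:def}

For $0\le a<b\le n$, let $M(a,b)$ be the interval module supported on $[a+1,b]$, and put $M(a,a)=0$. The $M(a,b)$ with $a<b$ are all the indecomposable $\Lambda_n$-modules. There is a nonzero map $M(a,b)\to M(c,d)$ if and only if $a\le c<b\le d$. In this case every map is a multiple of the \emph{canonical} one, which is the identity at the vertices in $[c+1,b]$.

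\begin{definition}
Let $\CC$ be a subcategory of $\modu\Lambda_n$.
\begin{enumerate}
\item $\CC$ is \emph{cokernel-closed} if $\Coker f\in\CC$ for every map $f$ between objects of $\CC$.
\item For $1\le d\le n$, the \emph{$d$-th row} of $\CC$ is $R_d=\{c\in[0,d-1]\mid M(c,d)\in\CC\}$.
\end{enumerate}
\end{definition}

A subcategory is determined by its rows. To describe the possible rows, we encode plane forests in postorder. This is the bracketing function of Huang and Tamari \cite{HT}, up to reflection.

\begin{definition}
A \emph{forest} $F$ on a finite interval $I$ is a map $\ell\colon I\to I$ such that $\ell(x)\le x$ for all $x$, and $\ell(x)\le y\le x$ implies $\ell(x)\le\ell(y)$. We order $I$ by
\[
y\preceq x\iff \ell(x)\le y\le x.
\]
An \emph{up-set} of $F$ is a subset $R$ such that $y\in R$ and $y\preceq x$ imply $x\in R$. The intervals $[\ell(v),v]$ with $v$ maximal for $\preceq$ partition $I$, and are called the \emph{trees} of $F$.
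\end{definition}

We allow the empty forest, and identify forests which differ by a translation. The number of points of $F$ is denoted by $|F|$.

\begin{definition}
Let $F$ be a forest on $[0,d-1]$ and $R$ an up-set of $F$. We define a forest $F*R$ on $[0,d]$ as follows.
\begin{enumerate}
\item If $R=\varnothing$, we set $\ell(d)=d$.
\item Otherwise, let $u$ be the left end of the tree containing $\min R$. We set $\ell(x)=u$ for every $x\in R\cup\{d\}$.
\end{enumerate}
All other values of $\ell$ are unchanged.
\end{definition}

This is again a forest. Indeed, in case (2) all values of $\ell$ on $[u,d]$ are at least $u$, and no element of $R$ lies below an element outside $R$.

\begin{definition}
Let $F_0$ be the forest on $\{0\}$. A \emph{history} of size $n+1$ is a sequence $(R_1,\dots,R_n)$ such that, recursively, $R_d$ is an up-set of $F_{d-1}$ and $F_d=F_{d-1}*R_d$. We call $F_n$ its \emph{final forest}.
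\end{definition}

\begin{theorem}\label{thm:class}
Taking rows is a bijection from the set of cokernel-closed subcategories of $\modu\Lambda_n$ to the set of histories of size $n+1$.
\end{theorem}

\begin{example}
The forest $F_1$ is an antichain if $R_1=\varnothing$, and a chain if $R_1=\{0\}$. These have $4$ and $3$ up-sets, so $c_2=7$.
\end{example}

\section{Proof of the classification theorem}\label{sec:class}

We first express closure under cokernels in terms of rows. A reduction of this kind is also the starting point of \cite{MX}.

\begin{lemma}\label{lem:rules}
A subcategory $\CC$ is cokernel-closed if and only if its rows satisfy the following conditions.
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item If $a\in R_b$, $c\in R_d$ and $a\le c<b<d$, then $b\in R_d$.
\item If $a\in R_b$, $c\in R_d$, $c'\in R_{d'}$ and $a\le c<c'<b\le d'<d$, then $c'\in R_d$.
\end{enumerate}
\end{lemma}

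\begin{proof}
The cokernel of a map $X_1\oplus X_2\to Z$ is the cokernel of the induced map $X_2\to\Coker(X_1\to Z)$. So it suffices to consider maps
\[
f\colon M(a,b)\to Z=\bigoplus_{i=1}^rM(c_i,d_i).
\]
Summands of $Z$ on which $f$ has zero component split off from $\Coker f$. Suppose that the components with indices $i\ne j$ are nonzero, and that $c_i\le c_j$ and $d_i\le d_j$. Then the $j$-th component factors through the $i$-th, so an automorphism of $Z$ makes it zero. Hence we may assume that all components are canonical and
\[
a\le c_1<\dots<c_r<b\le d_r<\dots<d_1.
\]

Put $c_{r+1}=b$. Consider the map $Z\to\bigoplus_{i=1}^rM(c_{i+1},d_i)$ whose $i$-th component is the projection from $M(c_i,d_i)$ minus, if $i<r$, the inclusion of $M(c_{i+1},d_{i+1})$. It is surjective and kills the image of $f$, which has length $b-c_1$. Comparing lengths, we obtain
\[
\Coker f\cong\bigoplus_{i=1}^rM(c_{i+1},d_i).
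\]
The cases $r=1,2$ show that (C1) and (C2) are necessary. Conversely, (C1) puts the last summand in $\CC$, and (C2) puts the others in $\CC$.
\end{proof}

Given sets $R_1,\dots,R_e$ and integers $0\le c<x\le e$, we write $c\to_ex$ if one of the following holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $R_x\cap[0,c]\neq\varnothing$;
\item there are $b,d'$ with $x<b\le d'\le e$, $R_b\cap[0,c]\ne\varnothing$ and $x\in R_{d'}$.
\end{enumerate}
For a fixed $d$, conditions (C1) and (C2) say exactly that $c\in R_d$ and $c\to_{d-1}x$ imply $x\in R_d$.

\begin{lemma}\label{lem:closure}
If $(R_1,\dots,R_e)$ is a history, then the order of $F_e$ is the reflexive and transitive closure of $\to_e$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. If $R_e=\varnothing$, then neither relation acquires a new pair of distinct elements. Otherwise, put $m=\min R_e$, and let $[u,v]$ be the tree of $F_{e-1}$ containing $m$. The strict order of $F_e$ is that of $F_{e-1}$ together with the pairs
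\begin{equation}\label{eq:new}
(c,x)\quad\text{with}\quad u\le c<x,\quad x\in R_e\cup\{e\}.
\end{equation}

Suppose that $c\to_ex$ holds but $c\to_{e-1}x$ does not. Then $x\in R_e\cup\{e\}$. If $x=e$, or if (ii) holds with $b=e$, then $c\ge m\ge u$. Otherwise (ii) holds with $b<e$. Then $c\to_{e-1}b$ by (i), so $c$ and $b$ lie in the same tree of $F_{e-1}$. Since $b>x\ge u$, we again have $c\ge u$. Thus $(c,x)$ is of the form \eqref{eq:new}.

Conversely, take a pair \eqref{eq:new}. If $c\ge m$, then $c\to_ex$ by (i), or by (ii) with $b=d'=e$. It therefore remains to connect each $c\in[u,m-1]$ to $m$.

Since $c\preceq v$ in $F_{e-1}$, there is a chain of arrows $\to_{e-1}$ from $c$ to $v$. It contains an arrow $c'\to_{e-1}c''$ with $c'<m\le c''$. If $c''=m$, we are done. If not, either of (i) and (ii) provides $b\ge c''>m$ with $R_b\cap[0,c']\ne\varnothing$. Then $c'\to_em$ by (ii) with $d'=e$.
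\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that $(R_1,\dots,R_{d-1})$ is a history. By Lemma \ref{lem:closure}, conditions (C1) and (C2) hold for the index $d$ if and only if $R_d$ is an up-set of $F_{d-1}$. The theorem follows from Lemma \ref{lem:rules} by induction on $d$.
\end{proof}

\section{Counting via order polynomials}\label{sec:gf}

For a forest $F$ and $s\ge1$, let $\Omega(F,s)$ be the number of weakly order-preserving maps $F\to[1,s]$. This is Stanley's order polynomial \cite[Chapter 3]{Sta}. We write $FG$ for the concatenation of two forests, and $[F]$ for the tree obtained by adding a greatest element to the right of $F$. Then
\[
\Omega(FG,s)=\Omega(F,s)\Omega(G,s),\qquad \Omega([F],s)=\sum_{j=1}^s\Omega(F,j),\qquad\Omega(F,1)=1.
\]

For forests $P,F$ and an up-set $R$ of $F$, let $P\circ_RF$ be the forest obtained from $PF$ by resetting $\ell(x)$ to the left end of $PF$ for all $x\in R$. The following identity is the key to the enumeration.

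\begin{lemma}\label{lem:key}
For all forests $P,F$ and all $s\ge1$, we have
\[
\sum_R\Omega([P\circ_RF],s)=\Omega([P],s)\,\Omega(F,s+1),
\]
where $R$ runs over the up-sets of $F$.
\end{lemma}

\begin{proof}
We use induction on $|F|$, the empty case being trivial. If $F=F'F''$ with both factors nonempty, then an up-set of $F$ is a pair $(R',R'')$ of up-sets, and $P\circ_RF=(P\circ_{R'}F')\circ_{R''}F''$. So we apply the induction hypothesis twice.

Now let $F=[G]$. Put $p_j=\Omega([P],j)$, $g_j=\Omega([G],j)$ and $p_0=0$. The empty up-set contributes
\[
\sum_{j=1}^s\Omega(P,j)\Omega([G],j)=\sum_{j=1}^s(p_j-p_{j-1})g_j.
\]
Every other up-set $R$ consists of the greatest element and an up-set $R'$ of $G$, and then $P\circ_RF=[P\circ_{R'}G]$. By induction, these contribute
\[
\sum_{j=1}^s\sum_{R'}\Omega([P\circ_{R'}G],j)=\sum_{j=1}^sp_j\Omega(G,j+1)=\sum_{j=1}^sp_j(g_{j+1}-g_j).
\]
The total telescopes to $p_sg_{s+1}$.
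\end{proof}

We call a history \emph{connected} if its final forest $F$ is a single tree, and define
\[
a_s=\sum_{\text{connected histories}}\Omega(F,s)\,z^{|F|}=\sum_{N\ge1}\tau_N(s)z^N.
\]

\begin{theorem}\label{thm:gf}
We have $1+\sum_{n\ge0}c_nz^{n+1}=1/(1-a_1)$, and $(a_s)_{s\ge1}$ is the unique solution in $z\mathbb Z[[z]]$ of
\begin{equation}\label{eq:main}
a_s(1-a_{s+1})=z\sum_{j=1}^s(1-a_j)\qquad(s\ge1).
\end{equation}
Explicitly, $\tau_1(s)=s$, and for $N\ge2$,
\begin{equation}\label{eq:rec}
\tau_N(s)=\sum_{j=1}^{N-1}\tau_j(s)\tau_{N-j}(s+1)-\sum_{j=1}^s\tau_{N-1}(j).
\end{equation}
\end{theorem}

\begin{proof}
The values of $\ell$ can only decrease during a history. Hence, if $[u,v]$ is a tree of the final forest, then $R_d\subseteq[u,d-1]$ for all $d\in[u,v]$. It follows that a history is the same as a nonempty sequence of connected histories, one for each final tree. So $1/(1-a_s)$ enumerates all histories, together with an empty one, with the weight $\Omega(F,s)z^{|F|}$. Taking $s=1$ and using Theorem \ref{thm:class} gives the first assertion.

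A connected history of size at least two consists of a history with final forest $TF$, where $T$ is the first tree, and an up-set $R$ of $TF$ which meets $T$. Its final tree is $[\varnothing\circ_R(TF)]$. For an up-set $R$ which does not meet $T$, we have $\varnothing\circ_R(TF)=T\circ_RF$. Two applications of Lemma \ref{lem:key} give
\[
\sum_{R\cap T\ne\varnothing}\Omega((TF)*R,s)=\Bigl(s\,\Omega(T,s+1)-\sum_{j=1}^s\Omega(T,j)\Bigr)\Omega(F,s+1).
\]
Summing over all histories, we get
\[
a_s=sz+z\,\frac{sa_{s+1}-(a_1+\dots+a_s)}{1-a_{s+1}},
\]
which is \eqref{eq:main}. Comparing coefficients gives \eqref{eq:rec}, and hence uniqueness.
\end{proof}

To find $c_n$ we only need $\tau_N(s)$ for $N+s\le n+2$, which takes $O(n^3)$ arithmetic operations. The first values are as follows.
\[
\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\\hline
c_n&2&7&37&265&2396&26118&332723&4845044&79327314
\end{array}
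\]

\section{Proof of the asymptotic formula}\label{sec:asym}

\begin{theorem}\label{thm:asym}
Let $\kappa=2\log2-\pi^2/12$. As $n\to\infty$, we have
\[
c_n\sim\frac{e^{-\pi^2/12}}{\sqrt{8\pi}}\,\Gamma\bigl(n+\tfrac32\bigr)\,\kappa^{-n-3/2}
\sim\frac{e^{-\pi^2/12}}{\sqrt{8\pi\kappa^3}}\;n!\,\sqrt n\,\kappa^{-n}.
\]
\end{theorem}

We will write the divergent series $a_1$ as a sum of convergent nonnegative series $\Delta_L$. We evaluate $\Delta_L$ on the positive axis, and then use positivity to pass to its coefficients.

Throughout this section, we put
\[
h(x)=\frac{x}{1-x},\qquad Y(x)=2x+\log(1-x),\qquad\eta=Y(\tfrac12)=1-\log2.
\]
Then $Y'=1-h$. We denote by $\varphi\colon[0,\eta]\to[0,\frac12]$ the inverse of $Y$, so that $\varphi'=1/(1-h(\varphi))$. As $p\to0$, we have
\begin{equation}\label{eq:fold}
\eta-Y(\tfrac12-p)=2p^2(1+O(p)),\qquad 1-h(\tfrac12-p)=4p(1+O(p)).
\end{equation}
In particular, on $[0,\eta)$ we have $\frac12-\varphi(y)\asymp(\eta-y)^{1/2}$, $\varphi'(y)\asymp(\eta-y)^{-1/2}$ and $\varphi''(y)=O((\eta-y)^{-3/2})$.

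\subsection{Truncations}

Put $a_0=0$ and $u_s=a_s-a_{s-1}$. Taking differences in \eqref{eq:main} and dividing by $1-a_s$, we obtain the equivalent system
\begin{equation}\label{eq:u}
u_s=z+h(a_s)u_{s+1},\qquad a_s=u_1+\dots+u_s.
\end{equation}

For $L\ge0$, let $(u^L_s,a^L_s)$ be the solution in $z\mathbb Z[[z]]$ of \eqref{eq:u} for $1\le s\le L$, with $u^L_{L+1}=0$ and $a^L_{L+1}=a^L_L$. It is the increasing coefficientwise limit obtained by iterating the right-hand sides from zero. It satisfies \eqref{eq:main} for $1\le s\le L$. By induction on $N$, the number $[z^N]u_s^L$ is nonnegative, is nondecreasing in $L$, and equals $[z^N]u_s$ for large $L$. Therefore
\begin{equation}\label{eq:sum}
a_1=\sum_{L\ge0}\Delta_L,\qquad\text{where }\Delta_L=a_1^{L+1}-a_1^L\text{ is nonnegative}.
\end{equation}

\emph{From now on, $u_s,a_s$ stand for $u^L_s,a^L_s$, and $\tilde u_s,\tilde a_s$ for $u_s^{L+1},a_s^{L+1}$.} We put $\delta_s=\tilde a_s-a_s$ for $1\le s\le L+1$. Thus $\delta_1=\Delta_L$ and $\delta_{L+1}-\delta_L=z$.

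\begin{lemma}\label{lem:factor}
The series $\Delta_L$ is the product of $\prod_{s=1}^Lh(a_s)$ and a nonnegative series.
\end{lemma}

\begin{proof}
Put $v_s=\tilde u_s-u_s$, so that $\delta_s=v_1+\dots+v_s$ and $v_{L+1}=z$. By \eqref{eq:u},
\[
v_s=h(a_s)v_{s+1}+b_s\delta_s,\qquad b_s=\frac{\tilde u_{s+1}}{(1-a_s)(1-\tilde a_s)}.
\]
Define nonnegative series by $m_1=1$ and $m_{s+1}=1+m_sh(a_s)/(1-b_sm_s)$. By induction, $\delta_s=m_sv_s$ and $v_s=h(a_s)v_{s+1}/(1-b_sm_s)$. Hence $\Delta_L=z\prod_{s=1}^Lh(a_s)/(1-b_sm_s)$.
\end{proof}

For a real number $z>0$, we use the notation
\[
\eps=z^{1/3},\qquad D_s=\eta-sz,\qquad t_s=D_s/\eps^2,\qquad p_s=\tfrac12-a_s(z).
\]
Note that $z/D_s^{3/2}=t_s^{-3/2}$.

\begin{lemma}\label{lem:bounds}
There is a constant $K_0$ with the following property. If $t_L\ge K_0$, then all $u_s$ converge on the disc $|w|\le z$, and the following estimates hold for $1\le s\le L$, with absolute constants.
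\begin{enumerate}
\item $u_s(z)=O(zD_s^{-1/2})$ and $p_s\asymp D_s^{1/2}$.
\item $Y(a_s(w))=sw+h(a_s(w))u_{s+1}(w)+O(z|\log D_s|)$ for $|w|\le z$.
\item $|Y(a_s(w))-sw|=O(zD_s^{-1/2})$, and this quantity is at most $D_s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a supersolution of \eqref{eq:u}. For a constant $B$ to be chosen, put
\[
\theta_s=Bt_s^{-3/2},\qquad y_s=z\sum_{j=1}^s(1+\theta_j),\qquad\hat u_s=\varphi(y_s)-\varphi(y_{s-1}).
\]
Take $K_0$, depending on $B$, so large that $\theta_s\le\frac1{10}$ and $z\le\frac1{10}D_s$ for $s\le L$. Since $z\sum_{j\le s}D_j^{-3/2}\le3D_s^{-1/2}$, we have $y_s-sz\le3\theta_sD_s$. Thus $\eta-y_s\ge\frac7{10}D_s$, and $\hat u_s$ is well defined.

Let $s<L$ and $H=h(\varphi(y_s))$. Taylor's formula at $y_s$ and the identity $(1-H)\varphi'(y_s)=1$ give
\[
\hat u_s-H\hat u_{s+1}=z(1+\theta_s)-H\varphi'(y_s)\,z(\theta_{s+1}-\theta_s)+O(z^2D_s^{-3/2}).
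\]
Since $\theta_{s+1}-\theta_s=O(z/D_s)$, the middle term is also $O(z^2D_s^{-3/2})$. These implied constants do not depend on $B$, whereas $z\theta_s=Bz^2D_s^{-3/2}$. So for large $B$ we have $\hat u_s\ge z+H\hat u_{s+1}$. Also $\hat u_L\ge z$, because $\varphi'\ge1$.

It follows that the iterates defining $u_s$, evaluated at $z$, are bounded by $\hat u_s$. This proves convergence, the bound on $u_s(z)$, and the lower bound on $p_s$.

For $|w|\le z$ we now have $|a_j(w)|\le\frac12$ and $|u_j(w)|\le u_j(z)$. Summing \eqref{eq:u} gives $sw=a_s-\sum_{j=1}^sh(a_j)u_{j+1}$. On the other hand,
\[
a_s-Y(a_s)=\int_0^{a_s}h(x)\,dx=\sum_{j=1}^{s-1}h(a_j)u_{j+1}+O\Bigl(\sum_{j=1}^s|u_j|^2\Bigr),
\]
and the error is $O(z^2\sum_{j\le s}D_j^{-1})=O(z|\log D_s|)$. This proves (2), and (3) follows after enlarging $K_0$. Finally, (3) and \eqref{eq:fold} give the upper bound on $p_s$.
\end{proof}

\subsection{Evaluation on the positive axis}

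\emph{In this subsection, $(z,L)$ runs through a sequence with $z\to0^+$ and $t_L\to\xi>K_0$.} All series are evaluated at $z$, and implied constants may depend on the sequence. Lemma \ref{lem:bounds} eventually applies to both $L$ and $L+1$. Together with \eqref{eq:fold}, it gives
\begin{equation}\label{eq:p}
p_s^2=\tfrac12D_s\bigl(1+O(D_s^{1/2}+t_s^{-3/2})\bigr).
\end{equation}
It also shows that $a_s\to\varphi(y)$ whenever $sz\to y<\eta$.

Near $s=L$ the system is governed by a Riccati equation, as is classical for a slow passage through a fold (see \cite{MR}). Let $P$ be the solution on $t\ge\xi$ of
\begin{equation}\label{eq:ric}
P'=t-2P^2,\qquad P(\xi)=\sqrt{\xi/2}.
\end{equation}
It exists for all such $t$ by Lemma \ref{lem:airy1}.

\begin{lemma}\label{lem:local}
The following hold for $1\le s\le L$.
\begin{enumerate}
\item $u_s=\dfrac{z}{1-h(a_s)}\bigl(1+O(t_s^{-3/2})\bigr)$.
\item For bounded $t_s$, we have $p_s/\eps\to P(t)$ and $u_s/\eps^2\to P'(t)$ whenever $t_s\to t$.
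\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $h_s=h(a_s)$ and $e_s=u_s-z/(1-h_s)$. For $s<L$, equation \eqref{eq:u} gives
\[
e_s=h_s\Bigl(e_{s+1}+\frac z{1-h_{s+1}}-\frac z{1-h_s}\Bigr)=h_se_{s+1}+O(z^2D_s^{-3/2}).
\]
We have $h_s\le1-cD_s^{1/2}$ for an absolute constant $c>0$, and $D_s/D_{s+1}=1+O(t_s^{-3/2}D_s^{1/2})$. Taking $K_0$ large enough from the outset, we get
\[
h_sD_{s+1}^{-2}\le(1-\tfrac c2D_s^{1/2})D_s^{-2}.
\]
Moreover, $e_L=O(zD_L^{-1/2})=O(z^2D_L^{-2})$, since $t_L$ is bounded. Descending induction yields $e_s=O(z^2D_s^{-2})$, which proves (1).

(2) For bounded $t_s$, Lemma \ref{lem:bounds} (2) and \eqref{eq:fold} give $2p_s^2+u_{s+1}=D_s+O(z|\log z|)$. Thus the bounded numbers $P_s=p_s/\eps$ satisfy
\[
u_{s+1}/\eps^2=(P_s-P_{s+1})/\eps=t_s-2P_s^2+o(1)
\]
uniformly, where $t_s-t_{s+1}=\eps$. For $s=L$ this says that $2P_L^2=\xi+o(1)$. So $(P_s)$ is an Euler scheme for \eqref{eq:ric} with vanishing error, and the discrete Gronwall inequality proves (2).
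\end{proof}

\begin{lemma}\label{lem:delta}
We have $\Delta_L(z)\sim\dfrac z{4p_L}\displaystyle\prod_{s=1}^Lh(a_s)$.
\end{lemma}

\begin{proof}
The $\delta_s$ are positive, by the formula in the proof of Lemma \ref{lem:factor}, and nondecreasing in $s$. Put $\mu_s=(\delta_1+\dots+\delta_s)/\delta_s$. Subtracting \eqref{eq:main} for the two truncations, we obtain
\[
q_s:=\frac{\delta_s}{\delta_{s+1}}=\frac{a_s}{1-\tilde a_{s+1}+z\mu_s}\qquad(1\le s\le L).
\]
Hence $q_s\le h(\tilde a_{s+1})\le1-cD_s^{1/2}$ for some $c>0$, and so
\[
\mu_s=1+q_{s-1}+q_{s-1}q_{s-2}+\dots=O(D_s^{-1/2}).
\]
From $z=(1-q_L)\delta_{L+1}$ we get $\delta_{L+1}=O(\eps^2)$, and therefore $\sum_s\delta_s=O(\eps)$. It follows that $1-q_L=4p_L+O(\eps^2)$, so $\delta_{L+1}\sim z/(4p_L)$.

Now $\Delta_L=\delta_{L+1}\prod_sq_s$, and
\[
\prod_{s=1}^Lq_s=\prod_{s=1}^Lh(a_s)\cdot\frac{1-a_1}{1-a_{L+1}}\cdot\prod_{s=1}^L\Bigl(1+\frac{z\mu_s-\delta_{s+1}}{1-a_{s+1}}\Bigr)^{-1}.
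\]
The middle factor tends to $2$. If $sz\to y\in(0,\eta)$, then $q_{s-j}\to h(\varphi(y))$ for each fixed $j$, so $\mu_s\to\varphi'(y)$. By dominated convergence, the last factor tends to
\[
\exp\Bigl(-\int_0^\eta\frac{\varphi'(y)}{1-\varphi(y)}\,dy\Bigr)=\frac12.\qedhere
\]
\end{proof}

Let $\Ai$ and $\Bi$ be the Airy functions, and put
\[
\Theta(x)=\frac{\sqrt x}{\pi\bigl(\sqrt x\Ai(x)-\Ai'(x)\bigr)^2}.
\]

\begin{proposition}\label{prop:real}
We have
\[
\Delta_L(z)\sim C_1\,z^{-1/6}e^{-\kappa/z}\,\frac{\Theta(2^{1/3}\xi)}{\xi},\qquad C_1=\frac{\sqrt{2\pi}}8\,e^{-\pi^2/12}.
\]
\end{proposition}

\begin{proof}
Put $g=\log h$, and extend $gh$ continuously by $(gh)(0)=0$. Multiply the identity $z=u_s-h(a_s)u_{s+1}$ by $g(a_s)$ and sum over $s$. Since $u_{L+1}=0$, we obtain
\begin{equation}\label{eq:logsum}
\sum_{s=1}^Lg(a_s)=\frac1z\int_0^{a_L}g(1-h)\,dx+\sum_{s=1}^LT_s,
\end{equation}
where
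\[
T_s=\frac1z\int_{a_{s-1}}^{a_s}\bigl(g(a_s)-g(x)+(gh)(x)-(gh)(a_{s-1})\bigr)\,dx.
\]
The substitution $v=h(x)$ gives
\[
-\int_0^{1/2}g(1-h)\,dx=-\int_0^1\Bigl(\frac2{(1+v)^2}-\frac1{1+v}\Bigr)\log v\,dv=2\log2-\frac{\pi^2}{12}=\kappa.
\]
Since $g(1-h)=-16p^2+O(p^3)$ at $x=\frac12-p$, the first term on the right of \eqref{eq:logsum} is
\begin{equation}\label{eq:first}
-\kappa/z+\tfrac{16}3P(\xi)^3+o(1).
\end{equation}

To treat the second term, put $W=\frac12(g+gh)'$. Then $W(x)=\frac1{2x}+O(|\log x|)$ on $(0,\frac12]$, and $W(\frac12)=4$. Taylor's formula gives
\[
T_s=W(a_s)\frac{u_s^2}z+O\Bigl(\frac{u_s^3}{za_{s-1}^2}\Bigr)\qquad(s\ge2).
\]
Set $E_s=T_s-\frac1{2s}-\frac z{2D_s}$. We claim that
\begin{equation}\label{eq:dom}
E_s=O\bigl(s^{-2}+z|\log(sz)|+zD_s^{-1/2}+\eps\,t_s^{-5/2}\bigr).
\end{equation}
For $sz\le\eta/2$, this follows from $T_1=O(1)$ and the estimates $u_s=z(1+O(sz))$ and $sz\le a_s=sz(1+O(sz))$, which come from \eqref{eq:u}. For $sz\ge\eta/2$, Lemma \ref{lem:local} (1) and \eqref{eq:p} give
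\[
T_s=\frac z{2D_s}\bigl(1+O(D_s^{1/2}+t_s^{-3/2})\bigr),
\]
which proves the claim.

Moreover, Lemma \ref{lem:local} and the estimates just used give the following limits.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For fixed $s$, we have $E_s\to\int_{s-1}^s\log(s/v)\,dv-\frac1{2s}$.
\item If $sz\to y\in(0,\eta)$, then $E_s/z\to W(\varphi(y))\varphi'(y)^2-\frac1{2y}-\frac1{2(\eta-y)}$.
\item If $t_s\to t$, then $E_s/\eps\to4P'(t)^2-\frac1{2t}$.
\end{enumerate}
By \eqref{eq:dom}, the sum of $|E_s|$ outside the three ranges $s\le S$, $\frac1S\le sz\le\eta-\frac1S$ and $t_s\le S$ has an upper limit which tends to $0$ as $S\to\infty$. Hence $\sum_sE_s$ converges to the sum of the series of the limits (a) and the integrals of the limits (b) and (c). We evaluate these three contributions.

By Stirling's formula, the contribution of (a), together with $\sum_{s\le L}\frac1{2s}$, is $\frac12\log(2\pi L)+o(1)$.

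For (b), the substitution $v=h(\varphi(y))$ gives
\[
W(\varphi)\varphi'^2\,dy=\frac12\Bigl(\frac1v+\frac2{1-v}+\frac{\log v}{1-v}\Bigr)dv.
\]
Here $v\sim y$ as $y\to0$, and $1-v\sim\sqrt{8(\eta-y)}$ as $y\to\eta$. Since $\int_0^1\frac{\log v}{1-v}\,dv=-\pi^2/6$, the contribution of (b) is
\[
-\log\eta-\tfrac12\log8-\pi^2/12.
\]

By Lemma \ref{lem:airy1}, the contribution of (c) is $\log\Theta(2^{1/3}\xi)-\frac{16}3P(\xi)^3$.

Finally, $\sum_{s\le L}\frac z{2D_s}=\frac12\log(\eta/D_L)+o(1)$ and $Lz\to\eta$. Combining all this with \eqref{eq:logsum} and \eqref{eq:first}, we get
\[
\prod_{s=1}^Lh(a_s)\sim e^{-\kappa/z}\sqrt{\frac{2\pi}z}\;\frac{e^{-\pi^2/12}}{\sqrt{8D_L}}\;\Theta(2^{1/3}\xi).
\]
The assertion follows from Lemma \ref{lem:delta}, because $p_L\sim\sqrt{D_L/2}$ and $D_L\sim\xi z^{2/3}$.
\end{proof}

\subsection{Extraction of coefficients}

Fix $K=K_0+1$, and let $\rho=\rho_L$ be the positive solution of $\eta-L\rho=K\rho^{2/3}$. We first show that $\Delta_L$ is small on most of the circle of radius $\rho$.

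\begin{lemma}\label{lem:tail}
There are constants $c,C>0$ such that, for all large $L$ and $|\theta|\le\pi$,
\[
|\Delta_L(\rho e^{i\theta})|\le C\,\Delta_L(\rho)\exp(-c|\theta|^{3/2}/\rho).
\]
\end{lemma}

\begin{proof}
We first claim that there is $c_1>0$ such that
\begin{equation}\label{eq:h}
|h(x)|\le1-c_1|\eta-Y(x)|^{1/2}\qquad\text{if }|x|\le\tfrac12\text{ and }|Y(x)|\le\eta.
\end{equation}
On this compact set we have $|h(x)|<1$ unless $x=\frac12$. So we may assume that $p=\frac12-x$ is small. Since $\re p\ge0$ and $\re(\eta-Y(x))\ge0$, \eqref{eq:fold} gives $|\arg p|\le\frac\pi4+o(1)$. As $|h(x)|=1-4\re p+O(|p|^2)$, the claim follows.

Put $w=\rho e^{i\theta}$, and let $D_s=\eta-s\rho$. Lemma \ref{lem:factor} gives
\[
|\Delta_L(w)|\le\Delta_L(\rho)\prod_{s=1}^L\frac{|h(a_s(w))|}{h(a_s(\rho))},
\]
and every factor of the product is at most $1$.

Let $\gamma>0$ be a small constant, and consider the indices $s$ with $D_s\le\gamma|\theta|$. For these we have $s\rho\ge\eta/2$, so $|\eta-sw|\ge c_2|\theta|$ for an absolute constant $c_2>0$. By Lemma \ref{lem:bounds} (3), we have $|Y(a_s(w))|\le\eta$ and $|\eta-Y(a_s(w))|\ge c_2|\theta|/2$. So \eqref{eq:h} gives $|h(a_s(w))|\le1-2c_3|\theta|^{1/2}$ for an absolute constant $c_3>0$. On the other hand, if $\gamma$ is small enough, then
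\[
h(a_s(\rho))\ge1-O(D_s^{1/2})\ge1-c_3|\theta|^{1/2}.
\]
Each such index therefore gives a factor at most $1-c_3|\theta|^{1/2}$.

If $\gamma|\theta|\ge2K\rho^{2/3}$, there are at least $\gamma|\theta|/(2\rho)$ such indices, and the bound follows. For the remaining $\theta$, the quantity $|\theta|^{3/2}/\rho$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
For $\re\zeta>-1$, define
\[
f_L(\zeta)=\rho^{1/6}\exp\Bigl(\frac\kappa\rho+\frac{\kappa\zeta}{\eta\rho^{1/3}}\Bigr)\,\Delta_L\bigl(\rho\,e^{-\zeta\rho^{2/3}/\eta}\bigr).
\]
By Lemma \ref{lem:bounds}, $f_L$ is holomorphic near any given compact subset of this half-plane once $L$ is large. For real $\zeta$ and $z=\rho e^{-\zeta\rho^{2/3}/\eta}$, we have
\[
t_L\to K+\zeta,\qquad\frac\kappa z=\frac\kappa\rho+\frac{\kappa\zeta}{\eta\rho^{1/3}}+o(1).
\]
So Proposition \ref{prop:real} shows that
\[
f_L(\zeta)\to f(\zeta):=C_1\,\frac{\Theta(2^{1/3}(K+\zeta))}{K+\zeta}
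\]
locally uniformly for real $\zeta>-1$. Since $\Delta_L$ is nonnegative, $|f_L(\zeta)|\le f_L(\re\zeta)$. By Vitali's theorem, $f_L$ converges locally uniformly on the whole half-plane. The limit is the meromorphic function $f$, which therefore has no pole there.

Cauchy's formula on the circle of radius $\rho$ now reads
\begin{equation}\label{eq:cauchy}
[z^N]\Delta_L=\eta^{-1}\rho^{1/2-N}e^{-\kappa/\rho}J(L,N),
\end{equation}
where
\[
J(L,N)=\frac1{2\pi}\int_{|v|\le\pi\eta\rho^{-2/3}}f_L(iv)\exp\Bigl(\frac{iv}\eta\Bigl(N-\frac\kappa\rho\Bigr)\rho^{2/3}\Bigr)dv.
\]
By Lemma \ref{lem:tail}, $f_L(iv)=O(e^{-c|v|^{3/2}})$ on this range for some $c>0$. So $J(L,N)$ is bounded, uniformly in $N$ and in $L\ge L_0$ for some $L_0$. If $L\to\infty$ and $(N-\kappa/\rho)\rho^{2/3}\to0$, then dominated convergence and Lemma \ref{lem:airy2} give
\[
J(L,N)\to\frac1{2\pi}\int_{-\infty}^\infty f(iv)\,dv=\frac{2C_1}\pi=\frac{e^{-\pi^2/12}}{\sqrt{8\pi}}=:J.
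\]

We sum \eqref{eq:cauchy} over $L$, using \eqref{eq:sum}. Each $\Delta_L$ has positive radius of convergence by Lemma \ref{lem:bounds}, so the terms with $L<L_0$ grow at most exponentially in $N$. Put $\omega_L=1/\rho_L$. Then $L=\eta\omega_L-K\omega_L^{1/3}$, so $\omega_{L+1}-\omega_L\to1/\eta$.

The function $\omega^{N-1/2}e^{-\kappa\omega}$ is unimodal on $(0,\infty)$, and its maximum is $O(N^{-1/2})$ times its integral. All but a fraction $o(1)$ of this integral comes from the range $|\kappa\omega-N|\le N^{3/5}$. In this range $(N-\kappa\omega)\omega^{-2/3}\to0$ uniformly. Consequently
\begin{equation}\label{eq:tau}
\tau_N:=\tau_N(1)\sim J\int_0^\infty\omega^{N-1/2}e^{-\kappa\omega}\,d\omega=J\,\Gamma(N+\tfrac12)\,\kappa^{-N-1/2}.
\end{equation}

Finally, Theorem \ref{thm:gf} gives $c_{N-1}=\tau_N+\sum_{j=1}^{N-1}\tau_jc_{N-1-j}$. By \eqref{eq:tau},
\[
\sum_{j=1}^{N-1}\tau_j\tau_{N-j}=O(\tau_N/N).
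\]
Induction gives $c_{N-1}=O(\tau_N)$, and then $c_{N-1}=\tau_N(1+O(1/N))$. Taking $N=n+1$ completes the proof.
\end{proof}

\begin{remark}
The constant in Theorem \ref{thm:C} is approximately $0.2070$. The convergence is slow: for $n=9$, the ratio of $c_n$ to the right-hand side is still about $2$. This may explain the range for $\beta$ in \eqref{eq:guess}. The scaling above suggests a relative error of order $n^{-1/3}$, but we do not prove an error estimate.
\end{remark}

\appendix

\section{Two identities for Airy functions}

We use the following standard facts \cite[\S9.2, \S9.7]{DLMF}. The functions $\Ai$ and $\Bi$ solve $\psi''=x\psi$, and
\[
\Ai\Bi'-\Ai'\Bi=\frac1\pi,\qquad\Bi(x)\mp i\Ai(x)=2e^{\mp\pi i/6}\Ai(xe^{\mp2\pi i/3}).
\]
For $x>0$ we have $\Ai(x)>0>\Ai'(x)$. As $x\to\infty$ in a closed sector inside $|\arg x|<\pi$,
\[
\Ai(x)\sim\frac{e^{-\frac23x^{3/2}}}{2\sqrt\pi\,x^{1/4}},\qquad\Ai'(x)\sim-\sqrt x\Ai(x).
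\]
As $x\to+\infty$,
\[
\Bi(x)\sim\frac{e^{\frac23x^{3/2}}}{\sqrt\pi\,x^{1/4}},\qquad\frac{\Bi'(x)}{\Bi(x)}=\sqrt x+O(1/x).
\]

\begin{lemma}\label{lem:airy1}
For $\xi>0$, the solution $P$ of \eqref{eq:ric} exists for all $t\ge\xi$, and
\[
\frac{16}3P(\xi)^3+\int_\xi^\infty\Bigl(4P'(t)^2-\frac1{2t}\Bigr)dt=\log\Theta(2^{1/3}\xi).
\]
\end{lemma}

\begin{proof}
Let $\psi$ solve $\psi''=2t\psi$ with $\psi(\xi)=1$ and $\psi'(\xi)=\sqrt{2\xi}$. Then $\psi$ is positive for $t\ge\xi$, and $P=\psi'/(2\psi)$. Put $x=2^{1/3}\xi$. The Wronskian identity shows that
\[
\psi(t)=\lambda\Ai(2^{1/3}t)+\mu\Bi(2^{1/3}t),\qquad\mu=\pi\bigl(\sqrt x\Ai(x)-\Ai'(x)\bigr)>0,
\]
for some constant $\lambda$.

By \eqref{eq:ric}, $4P'^2$ is the derivative of $4tP-\frac83P^3-2\log\psi$. At $t=\xi$ this function equals $\frac{16}3P(\xi)^3$. As $t\to\infty$, we have $P=\sqrt{t/2}+O(1/t)$, so that
\[
4tP-\tfrac83P^3=\tfrac{4\sqrt2}3t^{3/2}+o(1),\qquad 2\log\psi=\tfrac{4\sqrt2}3t^{3/2}+\log\frac{\mu^2}{\pi(2^{1/3}t)^{1/2}}+o(1).
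\]
Hence the left-hand side of the assertion equals $\log(\pi\sqrt x/\mu^2)=\log\Theta(x)$.
\end{proof}

\begin{lemma}\label{lem:airy2}
Let $x_0>0$, and suppose that $\Theta$ has no pole on the line $\re x=x_0$. Then
\[
\frac1{2\pi i}\int_{x_0-i\infty}^{x_0+i\infty}\frac{\Theta(x)}x\,dx=\frac2\pi.
\]
\end{lemma}

\begin{proof}
Put
\[
Q(x)=\frac{\sqrt x\Bi(x)-\Bi'(x)}{\sqrt x\Ai(x)-\Ai'(x)}.
\]
The Airy equation and the Wronskian identity give $Q'(x)=\Theta(x)/(2x)$. As $x\to x_0\pm i\infty$, the denominator of $Q$ grows exponentially, while $\Bi\mp i\Ai$ and its derivative decay exponentially. Thus $Q(x)\to\pm i$, and the integral of $\Theta(x)/x$ equals $4i$.
\end{proof}

\end{document}
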